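# Nonlinear stability of 3-D Couette flow for the compressible MHD equations at high Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isentropic compressible magnetohydrodynamic (MHD) equations on $\mathbb T\times\mathbb R\times\mathbb T$ near the Couette flow with a uniform magnetic field. For almost every direction of the field in the $(x,z)$-plane, we prove that the flow is stable under all $H^6$ perturbations of size $\epsilon_0Re^{-1}$. The strength of the field, the Mach number and the magnetic Prandtl number are arbitrary positive numbers. The exponent $1$ is optimal for the Sobolev bounds that we obtain. We also show that long spanwise waves are linearly unstable whenever the field is oblique and the magnetic Prandtl number differs from one. The proof combines a corrected energy for sheared magnetosonic waves with a Fourier weight that exploits the separation of small Alfvén frequencies.

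## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. For $(x,y,z)\in\mathbb T\times\mathbb R\times\mathbb T$, the density $\rho$, velocity $u$ and magnetic field $\mathcal B$ of a compressible conducting fluid satisfy

$$
\begin{cases}
\partial_t\rho+\operatorname{div}(\rho u)=0,\\
\rho(\partial_tu+u\cdot\nabla u)+\nabla\mathcal P(\rho)=(\nabla\times\mathcal B)\times\mathcal B+\nu\Delta u+\lambda\nu\nabla\operatorname{div}u,\\
\partial_t\mathcal B+u\cdot\nabla\mathcal B-\mathcal B\cdot\nabla u+\mathcal B\operatorname{div}u=\sigma\nu\Delta\mathcal B,\qquad \operatorname{div}\mathcal B=0.
\end{cases}\tag{1.1}
$$

Here $\nu=Re^{-1}$, and $\lambda\ge0$, $\sigma>0$ are fixed. The pressure $\mathcal P$ is real analytic near $1$, with $\gamma:=\mathcal P'(1)>0$. For each constant vector $B=(B_1,0,B_3)$, the Couette flow $(1,ye_1,B)$ is a steady solution. We write the perturbation as

$$
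U^\circ=(n,v^\circ,b)=(\rho-1,\ u-ye_1,\ \mathcal B-B),\qquad U^\circ|_{t=0}=U_{in}.
$$

The linearized system is $(\partial_t+y\partial_x)U=L(\nabla)U$, where, with $P=\gamma n+B\cdot b$,

$$
L(\nabla)\begin{pmatrix}n\\ v\\ b\end{pmatrix}=
\begin{pmatrix}-\operatorname{div}v\\
-v_2e_1-\nabla P+B\cdot\nabla b+\nu\Delta v+\lambda\nu\nabla\operatorname{div}v\\
b_2e_1+B\cdot\nabla v-B\operatorname{div}v+\sigma\nu\Delta b\end{pmatrix}.\tag{1.2}
$$

### 1.1 Background and known results

The threshold problem, raised by Trefethen et al. [15], asks for the least $\beta$ such that perturbations of size $\nu^\beta$ remain under control. For the 3-D incompressible Navier–Stokes equations in Sobolev spaces, Bedrossian, Germain and Masmoudi [2] obtained $\beta\le3/2$. Wei and Zhang [18] improved this to $\beta\le1$.

A magnetic field can suppress the lift-up effect. For 3-D incompressible MHD, Liss [13] proved $\beta\le1$ for a sufficiently strong field with Diophantine direction and equal diffusivities. Wang, Xu and Zhang [17] treated rational directions, and Knobel [9] studied a spanwise field.

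In a compressible fluid, the shear also amplifies sound. Antonelli, Dolce and Marcati [1] established linear growth at the rate $t^{1/2}$, together with enhanced dissipation, in two dimensions. Zeng, Zhang and Zi [20] studied the 3-D linear problem. For the nonlinear equations without a magnetic field, Huang, Li and Xu [6] proved $\beta\le11/3$ in two dimensions, and Li, Wang and Zhang [10] reached $\beta\le1$. In three dimensions, Li, Wang, Xu and Zhang [11] proved $\beta\le3/2$ under additional low-frequency assumptions on the data.

For compressible MHD, Liang, Wu and Zhai [12] recently analyzed the linearized equations with a streamwise field and $\sigma=1$. To our knowledge, no nonlinear threshold has been established for (1.1), in either two or three dimensions.

### 1.2 Main results

Let $\mathbb P_0$ denote the average in $x$ and $\mathbb P_{00}$ the average in $(x,z)$. We write $f_0=\mathbb P_0f$ and $f_{\ne}=f-f_0$. Our assumption on the field is that, for some $c_B>0$,

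$$
|B_1k+B_3l|\ge c_B(k^2+l^2)^{-2/3}\qquad\text{for all }(k,l)\in\mathbb Z^2\setminus\{0\}.\tag{1.3}
$$

This condition depends only on the direction of $B$. It holds for almost every direction by the Borel–Cantelli lemma, and it holds whenever $B_1/B_3$ is a quadratic irrational.

**Theorem 1.1.** *Assume (1.3). There are $\epsilon_0,\nu_0,C>0$, depending only on $B,\mathcal P,\lambda,\sigma$, with the following property. If $0<\nu\le\nu_0$, $\operatorname{div}b_{in}=0$ and*

$$
\epsilon:=\|U_{in}\|_{H^6}\le\epsilon_0\nu,
$$

*then (1.1) has a unique global solution with $U^\circ\in C([0,\infty);H^6)$, and*

$$
\|\mathbb P_0(n,v_2^\circ,v_3^\circ,b)\|_{L^\infty_tH^4}+\|\nabla\mathbb P_0v_1^\circ\|_{L^\infty_tH^3}\le C\epsilon,\tag{1.4}
$$

$$
\|U^\circ_{\ne}\|_{L^\infty_t(L^2\cap L^\infty)}+\nu^{1/6}\|U^\circ_{\ne}\|_{L^2_t(L^2\cap L^\infty)}\le C\nu^{-1/6}\epsilon.\tag{1.5}
$$

*Moreover, $\|(n,\ v^\circ-e_1\mathbb P_{00}v_1^\circ,\ b)(t)\|_{L^\infty}\to0$ as $t\to\infty$. For data independent of $z$, the same conclusions hold with (1.3) replaced by $B_1\ne0$.*

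Estimate (1.4) shows that the streaks do not undergo lift-up. Estimate (1.5) expresses enhanced dissipation on the time scale $\nu^{-1/3}$. The last assertion covers the two-dimensional problem.

The exponent of $\nu$ cannot be lowered in this statement.

**Proposition 1.2.** *Suppose $B\ne0$ and $2\mathcal P'(1)+\mathcal P''(1)+3|B|^2\ne0$. Let $0<\beta<1$ and $C>0$. For all small $\nu$, there are smooth compactly supported data with $\|U_{in}\|_{H^6}=\nu^\beta$ for which no global solution satisfies (1.4).*

The fixed spanwise period is also needed.

**Proposition 1.3.** *Suppose $B_1B_3\ne0$ and $\sigma\ne1$. For every $\nu>0$, there is a nonempty open set of $(\eta,l)\in\mathbb R^2$ for which the linearized system has an exponentially growing solution proportional to $e^{i(\eta y+lz)}$.*

**Remark 1.4.** Proposition 1.2 concerns the bound (1.4) and does not assert a transition to turbulence. Theorem 1.1 does not cover rational directions in three dimensions. The instability in Proposition 1.3 differs from that of Bonanno and Urpin [4], which involves a field component across the shear.

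We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $\nu$, time and frequency, and $f\sim g$ if $f\lesssim g\lesssim f$. We also set $\langle a\rangle=(1+|a|^2)^{1/2}$ and $T=\nu^{-1/3}$. Except in Proposition 1.3, $\nu$ is small.

## 2. Reformulation of the system and main strategy

### 2.1 New formulation

Long sound waves can make $\mathbb P_{00}v_1^\circ$ grow, so we absorb its low frequencies into the shear. Let $\Pi$ be the Fourier projection, in the variables $(x,y,z)$, onto $k=l=0$, $|\eta|<1$. Set

$$
h=\Pi v_1^\circ,\qquad v=u-(y+h)e_1,\qquad U=(n,v,b).
$$

Then (1.1) becomes

$$
(\partial_t+(y+h)\partial_x)U^\circ=L(\nabla)U^\circ+N^\circ+G,\tag{2.1}
$$

where

$$
\begin{aligned}
N^\circ_n&=-v\cdot\nabla n-n\operatorname{div}v,\qquad
N^\circ_b=-v\cdot\nabla b+b\cdot\nabla v-b\operatorname{div}v,\\
N^\circ_v&=-v\cdot\nabla v-\Big(\frac{\mathcal P'(\rho)}\rho-\gamma\Big)\nabla n+(\nabla\times b)\times\Big(\frac{\mathcal B}\rho-B\Big)-\frac{\nu n}\rho(\Delta v+\lambda\nabla\operatorname{div}v),\\
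G&=\big(0,\ -(h_yv_2+\nu h_{yy}n/\rho)e_1,\ h_yb_2e_1\big).
\end{aligned}
$$

### 2.2 Change of coordinates

As in [2, 3], we use coordinates that follow the modified shear:

$$
Y=y+h(t,y),\qquad X=x-tY,\qquad \widetilde\nabla=(\partial_X,\ \partial_Y-t\partial_X,\ \partial_z).
$$

They satisfy

$$
\partial_y=(1+h_y)(\partial_Y-t\partial_X),\qquad \partial_t+(y+h)\partial_x\ \longmapsto\ \partial_t+h_t(\partial_Y-t\partial_X).
$$

Keeping the same names for the unknowns, we obtain

$$
\partial_tU=L(\widetilde\nabla)U+N+G+(0,(\nu h_{yy}-h_t)e_1,0).\tag{2.2}
$$

Put $\mathsf h=(h_y,h_{yy},h_{yyy},h_t,h_{ty})$. In these coordinates, the nonlinear terms have two properties.

**(S1)** Each component of $N$ and of $N^\circ$ is a finite sum of products $aQ$. Here $Q$ is a component of $(\widetilde\nabla U,\nu\widetilde\nabla^2v,\nu\widetilde\nabla^2b)$. The coefficient $a=a(U,\mathsf h)$ is analytic near the origin, uniformly in $\nu$, and $a(0)=0$.

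**(S2)** The component $N_n$ contains only first derivatives of $n$ and $v$.

We write $a=a^{\rm lin}+a^{\rm rem}$, where $a^{\rm lin}$ is linear and $a^{\rm rem}$ vanishes to second order. Both $\mathbb P_0$ and $\mathbb P_{00}$ commute with the change of coordinates.

### 2.3 Main strategy

The field acts on the mode $(k,l)$ through the Alfvén frequency $m=B_1k+B_3l$.

- *Good unknowns.* We add a vertical displacement to $v_1$ in order to remove the shear terms from the energy identity. For $k\ne0$ and $|m|\gtrsim1$, the remaining amplification is at most $T^{1/2}$. For small $m$, we lose one further factor $R\lesssim|m|^{-1}$.

- *Sharing the small-divisor loss.* The amplification $T^{1/2}$ already uses all the smallness of data of size $\nu$. However, under (1.3), two neighboring modes cannot both have very small $m$, an observation that goes back to Siegel [14]. Small $m$ also forces large $k$, for which dissipation acts sooner. With the weight $R^{-1/2}$, these two facts compensate for the extra loss.

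- *A separate higher order energy.* The density has no parabolic smoothing. We recover its missing derivative from a cruder estimate, which is needed only at frequencies above $\nu^{-1}$.

## 3. The Fourier weights

### 3.1 Definitions

Let $\omega=(k,\eta,l)$ be dual to $(X,Y,z)$, and set

$$
\xi=(k,\eta-kt,l),\qquad \kappa=(k^2+l^2)^{1/2},\qquad m=B\cdot\xi,\qquad D=\min\{\nu|\xi|^2,\nu^{-1}\}.
$$

For $k\ne0$, define

$$
T_k=\max\{1,T|k|^{-2/3}\},\qquad R=\max\big\{1,\min\{|m|^{-1},T_k\}\big\},\qquad R_k^*=\min\{T_k,|k|^{4/3}\}.
$$

Let $R=1$ when $k=0$. If $R>1$, then $|m|<1$, and hence $\kappa\lesssim|k|$. Therefore (1.3) and the definitions give

$$
R\lesssim R_k^*\le T^{2/3},\qquad T_k(R_k^*)^{1/2}\le T.\tag{3.1}
$$

We identify symbols with their Fourier multipliers and introduce the norms

$$
\|f\|_{\mathcal H}=\|R^{-1/2}f\|_{H^4},\qquad \|f\|_{\mathcal M}=\|\mathsf Mf\|_{L^2},\qquad \mathsf M=\langle\nu\xi\rangle\mathsf w^4,\quad \mathsf w=\langle(\omega,\nu\xi)\rangle.
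$$

By (3.1), and by separating the regions $\nu|\xi|\le1$ and $\nu|\xi|>1$,

$$
\|f\|_{H^3}\lesssim\|f\|_{\mathcal H}\le\|f\|_{H^4}\lesssim T^{1/3}\|f\|_{\mathcal H},\qquad
\|f\|_{\mathcal M}\lesssim\|f\|_{H^4}+\nu\|\widetilde\nabla f\|_{\mathcal M}.\tag{3.2}
$$

When $\omega=\omega'+\omega''$, primes indicate the frequency at which a symbol is evaluated. We have $\mathsf M\lesssim\mathsf M'\mathsf M''\min(\mathsf w',\mathsf w'')^{-4}$. Thus $\mathcal M$ is an algebra, uniformly in $t$ and $\nu$.

### 3.2 Product estimates

**Lemma 3.1.** *The following estimates hold:*

$$
\|T_kR^{1/2}(f_{\ne}g_{\ne})_{\ne}\|_{H^4}\lesssim T\|f_{\ne}\|_{\mathcal H}\|g_{\ne}\|_{\mathcal H},\tag{3.3}
$$

$$
\|T_kR^{1/2}(f_0g_{\ne})\|_{H^4}\lesssim T^{4/3}\|f_0\|_{H^4}\|g_{\ne}\|_{\mathcal H},\tag{3.4}
$$

$$
\|(f_{\ne}g_{\ne})_0\|_{H^4}\lesssim\|f_{\ne}\|_{\mathcal H}\|g_{\ne}\|_{\mathcal H}.\tag{3.5}
$$

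*Proof.* For (3.3), we may assume by symmetry that $|\omega''|\le|\omega'|$. Since $m-m'=m''$, condition (1.3) gives $|m|+|m'|\gtrsim(\kappa'')^{-4/3}$. Hence

$$
\min(R,R')+R''\lesssim(\kappa'')^{4/3}.
$$

The integers $k,k',k''$ are nonzero, so both $|k/k'|$ and $|k'/k|$ are at most $2|k''|$. It follows that $\max(R,R')\lesssim R_k^*|k''|^{4/3}$. By (3.1),

$$
T_k(RR'R'')^{1/2}\lesssim T_k(R_k^*)^{1/2}(\kappa'')^2\le T\langle\omega''\rangle^2.
$$

Since $\langle\omega\rangle\lesssim\langle\omega'\rangle$ and $\langle\omega''\rangle^{-2}$ is square integrable, Young's inequality proves (3.3).

In (3.4), the output and $g_{\ne}$ have the same $k$, so the loss is at most $CT_kR_k^*\lesssim T^{4/3}$. In (3.5), we have $k'=-k''$, so $(R'R'')^{1/2}\lesssim\min(|\omega'|,|\omega''|)^{4/3}$. Young's inequality applies in both cases. ∎

## 4. Construction of the energy functional

Spatial norms are taken in $(X,Y,z)$ unless stated otherwise. Time norms are taken over an interval $[0,t_1]$ on which the solution exists. Define

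$$
\begin{aligned}
\mathcal N_{\ne}&=\|U_{\ne}\|_{L^\infty\mathcal H}+T^{-1/2}\|U_{\ne}\|_{L^2\mathcal H}+\nu^{1/2}\|\widetilde\nabla U_{\ne}\|_{L^2\mathcal H},\\
\mathcal N_0&=\|U_0\|_{L^\infty H^4}+\|h_y\|_{L^\infty L^2}+\nu^{1/2}\big(\|\widetilde\nabla U_0\|_{L^2H^4}+\|h_{yy}\|_{L^2L^2}\big),\\
\mathcal N_{hi}&=\|\widetilde\nabla U\|_{L^\infty\mathcal M}+\|D^{1/2}\widetilde\nabla U\|_{L^2\mathcal M}+\nu^{1/2}\|\widetilde\nabla^2(v,b)\|_{L^2\mathcal M},
\end{aligned}
$$

and

$$
\mathcal X=T^{-1/2}\mathcal N_{\ne}+\mathcal N_0+T^{-7/3}\mathcal N_{hi}.
$$

Theorem 1.1 will follow from the next a priori estimate.

**Proposition 4.1.** *There are $\delta_0,\nu_0,C>0$, independent of $t_1$, such that $\nu\le\nu_0$ and $\mathcal X\le\delta_0\nu$ imply $\mathcal X\le C\epsilon$.*

From now on we write $\mathcal X=\delta\nu=\delta T^{-3}$, with $\delta\le\delta_0$ small. Since $h$ has bounded frequencies, $h_y$ is $O(\delta\nu)$ in every fixed Sobolev space. For a function independent of $x$, its Sobolev norms in the two coordinate systems are therefore equivalent. The same holds for the norms of its gradient.

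**Lemma 4.2.** *For $a$ and $Q$ as in (S1), we have*

$$
\|U\|_{L^\infty\mathcal M}\lesssim\delta T^{-13/6},\qquad \|\mathsf h\|_{L^\infty H^7}\lesssim\delta T^{-3},\qquad \nu^{3/2}\|\widetilde\nabla^2U\|_{L^2H^4}\lesssim\delta T^{-11/3},\tag{4.1}
$$

$$
\|a^{\rm lin}_0\|_{L^\infty H^4}\lesssim\delta T^{-3},\qquad \|a^{\rm lin}_{\ne}\|_{L^\infty\mathcal H}\lesssim\delta T^{-5/2},\qquad \|a^{\rm lin}_{\ne}\|_{L^2\mathcal H}\lesssim\delta T^{-2},\tag{4.2}
$$

$$
\|Q_0\|_{L^2H^4}\lesssim\delta T^{-3/2},\qquad \|Q_{\ne}\|_{L^2\mathcal H}\lesssim\delta T^{-1},\qquad \|Q\|_{L^2H^4}\lesssim\delta T^{-2/3},\tag{4.3}
$$

$$
\|a^{\rm rem}Q\|_{L^2H^4}\lesssim\delta^3T^{-5},\qquad \|a\|_{L^\infty\mathcal M}\lesssim\delta\nu^{1/2},\qquad \|\widetilde\nabla a\|_{L^\infty\mathcal M}\lesssim\delta.\tag{4.4}
$$

*At each time,*

$$
\|\widetilde\nabla G\|_{\mathcal M}+\|\widetilde\nabla(\nu h_{yy}-h_t)\|_{\mathcal M}\lesssim\|\widetilde\nabla U\|_{\mathcal M}+\|h_{yy}\|_{L^2}.\tag{4.5}
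$$

*Proof.* The first and third bounds in (4.1) follow from (3.2) and from $\nu^{1/2}|\xi|\le D^{1/2}\langle\nu\xi\rangle$. Applying $\Pi$ to (2.1) gives

$$
h_t=-\Pi v_2+\nu h_{yy}+\Pi(N^\circ+G)_{v_1}.
$$

The explicit formulas in Section 2.1 show that

$$
\begin{gathered}
\|N^\circ\|_{L^2}\lesssim\|U\|_{L^\infty}\|\widetilde\nabla U\|_{\mathcal M}\lesssim\delta^2T^{-5/2-2/3},\qquad
\|G\|_{L^2}\lesssim\|U\|_{L^\infty}\|h_y\|_{L^2},\\
\|\widetilde\nabla G\|_{\mathcal M}\lesssim\|h_y\|_{L^2}\|\widetilde\nabla U\|_{\mathcal M}+\|U\|_{\mathcal M}\|h_{yy}\|_{L^2}.
\end{gathered}
$$

Thus $\|h_t\|_{L^2}\lesssim\delta T^{-3}$ and $\|h_{ty}\|_{L^2}\lesssim\|\widetilde\nabla U\|_{\mathcal M}+\|h_{yy}\|_{L^2}$. As $h_t$ has bounded frequencies, this proves (4.1) and (4.5).

The bounds (4.2) and (4.3) now follow from the definition of $\mathcal X$. For (4.4), expand $a$ as a power series in the algebras $H^4$ and $\mathcal M$. This gives in particular $\|a^{\rm rem}\|_{H^4}\lesssim\delta^2T^{-13/3}$. ∎

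## 5. Energy estimate of the linearized system

Fix $\omega$ and omit hats. Put $d=\xi\cdot v$, $\gamma_*=\gamma+|B|^2$ and $|U|^2=\gamma|n|^2+|v|^2+|b|^2$. The linearized system reads

$$
\begin{cases}
\dot n=-id,\\
\dot v=-v_2e_1-i\xi P+imb-\nu|\xi|^2v-\lambda\nu\xi d,\\
\dot b=b_2e_1+imv-iBd-\sigma\nu|\xi|^2b,\qquad \xi\cdot b=0.
\end{cases}\tag{5.1}
$$

**Proposition 5.1.** *There is $c>0$ such that, for $s\le t$, solutions of (5.1) satisfy*

$$
|U(t)|\lesssim RT_k^{1/2}e^{-c\int_s^tD}|U(s)|\qquad\text{if }k\ne0,\tag{5.2}
$$

$$
|U(t)|\lesssim e^{-cD(t-s)}|U(s)|\qquad\text{if }k=0,\ |\xi|\ge1.\tag{5.3}
$$

We first record the form in which this result is used.

**Corollary 5.2.** *Let $U$ solve (5.1) with an added force $F$, and suppose $\xi\cdot b=0$ at all times. If $k\ne0$, then*

$$
\|U\|_{L^\infty_t}+\|(D+T^{-1})^{1/2}U\|_{L^2_t}\lesssim RT_k^{1/2}|U(0)|+RT_k\|F\|_{L^2_t}.
$$

*If $k=0$, $|\xi|\ge1$ and $F=F^{(1)}+F^{(2)}$, then*

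$$
\|U\|_{L^\infty_t}+\|D^{1/2}U\|_{L^2_t}\lesssim|U(0)|+\|F^{(1)}\|_{L^1_t}+\nu^{-1/2}\|F^{(2)}\|_{L^2_t}.
$$

*Proof.* Differentiating the constraint gives $\xi\cdot F_b=0$, so Duhamel's formula applies.

Let $k\ne0$. We have $D\ge T_k^{-1}$ whenever $|t-\eta/k|\ge T_k$. After decreasing $c$, we may therefore replace $D$ by $D+T_k^{-1}$ in (5.2). Thus $|U|\lesssim RT_k^{1/2}\phi$, where

$$
\dot\phi+c(D+T_k^{-1})\phi=|F|,\qquad \phi(0)=|U(0)|.
$$

Multiplying by $\phi$ and integrating proves the first bound. The second is obtained in the same way, using $D\ge\nu$. ∎

### 5.1 The corrected energy

Set

$$
\Gamma=\frac{d}{dt}\log|\xi|=-\frac{k\xi_2}{|\xi|^2},\qquad g=\frac{|k|\kappa}{|\xi|^2},\qquad v_s=v_2-\frac{\xi_2d}{|\xi|^2}.
$$

Then $\int_{\mathbb R}g\,dt\le\pi$, $|v_s|\le\kappa|v|/|\xi|$ and $|b_2|\le\kappa|b|/|\xi|$.

Dissipation of the density comes from a cross term of Kawashima type [8], namely $\mathcal C=D|\xi|^{-2}\operatorname{Re}(in\bar d)$. Using $|k|\le|\xi|^2$, we compute

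$$
\dot{\mathcal C}=D\frac{|d|^2}{|\xi|^2}-\gamma D|n|^2+O\big(D(1+\nu|\xi|)|n||(v,b)|\big).
$$

Since $D(1+\nu|\xi|)\le2D^{1/2}\nu^{1/2}|\xi|$, this gives

$$
|\mathcal C|\lesssim\frac D{|\xi|}|U|^2\le|U|^2,\qquad
\dot{\mathcal C}\le-\frac\gamma2D|n|^2+C\nu|\xi|^2|(v,b)|^2.\tag{5.4}
$$

This calculation does not require $\xi\cdot b=0$.

We use the good unknown $w=v+\psi e_1$, with either of the choices

$$
\psi_A=\frac{b_2}{im},\qquad \psi_F=\frac{i\xi_2n}{|\xi|^2}.
$$

The first is the vertical Lagrangian displacement [5]; it has been used for Couette flow in, for example, [12, 19]. Define

$$
E=\gamma|n|^2+|w|^2+|b|^2,\qquad
\mathcal E=E-\frac{2k}{|\xi|^2}\operatorname{Re}(\psi\bar d)-\frac{\Gamma}{\gamma_*|\xi|^2}\operatorname{Re}(iP\bar d)+\delta_1\mathcal C.
$$

The term containing $\Gamma$ adapts the acoustic correction of [1, 10] to the total pressure.

In this section, a prime denotes the time derivative along (5.1) with the diffusion terms omitted. Put $r=|\psi'-v_2|+|b_2-im\psi|$. For $\psi=\psi_A$, we have $r=0$. For $\psi=\psi_F$,

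$$
v_2-\psi'=v_s+O(|k||\xi|^{-2}|n|),\qquad r\lesssim\frac\kappa{|\xi|}|U|.\tag{5.5}
$$

**Lemma 5.3.** *Fix $\delta_1$ small, then $A$ large, and let $\nu\le A^{-1}$. Suppose $\kappa\ge1$ and $|\xi|\ge A$. If $\psi=\psi_A$, suppose also $|m||\xi|\ge A\kappa$. Then $\mathcal E\sim|U|^2$ and*

$$
\dot{\mathcal E}\le(\Gamma_++Cg-cD)\mathcal E+Cr\mathcal E^{1/2},\tag{5.6}
$$

*where $\Gamma_+=\max(\Gamma,0)$ and $C,c>0$ are independent of $A$.*

*Proof.* Under the hypotheses, $\mathcal E-\delta_1\mathcal C-|U|^2$ is a quadratic form of size $O(A^{-1})$ on $\{\xi\cdot b=0\}$. Its terms containing $n$ have coefficients $O(|\xi|^{-1})$. This proves the equivalence. It also shows that diffusion contributes at most

$$
-c\nu|\xi|^2|(v,b)|^2+C\nu|n|^2\tag{5.7}
$$

to the derivative of $\mathcal E-\delta_1\mathcal C$.

For the other contributions, we use

$$
n'=-i\xi\cdot w+ik\psi,\qquad w'=-i\xi P+imb+O(r),\qquad b'=imw+Bn'+O(r).
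$$

These identities give $E'=2\operatorname{Re}(ik\psi\bar P)+O(r|U|)$. We also have

$$
d'=-2kv_2-i|\xi|^2P,\qquad P'=-i\gamma_*d+O(\kappa|U|).
$$

Consequently, up to errors $O(g|U|^2+r|U|)$,

$$
\begin{aligned}
\Big(\frac{2k}{|\xi|^2}\operatorname{Re}(\psi\bar d)\Big)'&=2\operatorname{Re}(ik\psi\bar P)-2\Gamma\frac{|d|^2}{|\xi|^2},\\
\Big(\frac\Gamma{\gamma_*|\xi|^2}\operatorname{Re}(iP\bar d)\Big)'&=\Gamma\Big(\frac{|d|^2}{|\xi|^2}-\frac{|P|^2}{\gamma_*}\Big).
\end{aligned}
$$

Subtracting both from $E'$ yields

$$
(\mathcal E-\delta_1\mathcal C)'=\Gamma\Big(\frac{|d|^2}{|\xi|^2}+\frac{|P|^2}{\gamma_*}\Big)+O(g|U|^2+r|U|).
$$

Now $d=\xi\cdot w-k\psi$ and $|P|^2\le\gamma_*(\gamma|n|^2+|b|^2)$. The expression multiplying $\Gamma$ is therefore at most

$$
\mathcal E+C|\xi|^{-1}(|k|+\delta_1D)|U|^2.
$$

Since $|\Gamma|\le|k|/|\xi|$, the resulting error is $O((g+A^{-1}D)|U|^2)$. Adding (5.7) and $\delta_1$ times (5.4), and using $\nu\le A^{-2}D$, proves (5.6). ∎

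### 5.2 Proof of Proposition 5.1 for $k\ne0$

Let $\tau=t-\eta/k$. Define $\Lambda=1$ for $\tau\le0$ and $\Lambda=|\xi|/\kappa$ for $\tau\ge0$, so that $\dot\Lambda=\Gamma_+\Lambda$. With $A_1=A(1+|B|)$, we distinguish three regions.

**Outer region: $\nu|\xi|^3\ge A\kappa$.** For small $\nu$, we have $|\xi|\ge A$ and $D\ge A\kappa/|\xi|$. Take $\psi=\psi_F$. If $A$ is large, (5.5) and (5.6) give $\dot{\mathcal E}\le-cD\mathcal E$. We fix such an $A$.

**Middle region: $\nu|\xi|^3\le A\kappa$ and $|m||\xi|\ge A_1\kappa$.** Since $|m|\le|B|\kappa$, we again have $|\xi|\ge A$. Taking $\psi=\psi_A$ gives

$$
|U(t)|\lesssim\big(\Lambda(t)/\Lambda(s)\big)^{1/2}e^{-c\int_s^tD}|U(s)|.
$$

**Inner region: $\nu|\xi|^3\le A\kappa$ and $|m||\xi|\le A_1\kappa$.** Here $|m|\le A_1$, so $\kappa\sim|k|$. It follows that

$$
|\xi|\sim|k|\langle\tau\rangle,\qquad \langle\tau\rangle\lesssim R,\qquad |m|\lesssim R^{-1},\qquad \nu|\xi|^2\lesssim R^{-3}\langle\tau\rangle^2.\tag{5.8}
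$$

In particular, the integral of $D$ over this region is bounded. We claim that within it

$$
|U(t)|\lesssim R\Lambda(t)^{1/2}|U(s)|.\tag{5.9}
$$

If $\kappa\le A$, then $R\lesssim1$ by (1.3). The region has bounded length, and the elementary inequality $\frac d{dt}|U|\le|U|$ proves the claim.

If $\kappa>A$, take $\psi=\psi_F$ and introduce

$$
q=|\xi|^2v_s-ikn,\qquad \tilde b=b_2-im\psi_F.
$$

The quantity $q$ is an analogue of the potential vorticity used in [1]. Direct differentiation gives

$$
\dot q=im|\xi|^2b_2-\nu|\xi|^2(q+ikn),\qquad
\dot{\tilde b}=im(v_2-\psi_F')-\sigma\nu|\xi|^2b_2.
$$

Set $\mathsf q=|q|/k^2$, $\mathsf b=|\tilde b|$ and $\mathsf e=\mathcal E^{1/2}$. We substitute $b_2=\tilde b+O(|m||n|/|\xi|)$ and discard the damping terms. By (5.5), (5.6) and (5.8),

$$
\dot{\mathsf q}\le\frac CR\big(\langle\tau\rangle^2\mathsf b+\mathsf e\big),\qquad
\dot{\mathsf b}\le\frac{C(\mathsf q+\mathsf e)}{R\langle\tau\rangle^2},\qquad
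\dot{\mathsf e}\le\frac{\Gamma_+}2\mathsf e+\frac{C(\mathsf q+\mathsf e)}{\langle\tau\rangle^2}+C\mathsf b.
$$

For a large constant $K$, define

$$
\Phi=\begin{cases}
\dfrac{\mathsf q+\mathsf e}R+\Big(1+\dfrac{K|\tau|^3}{R^2}\Big)\mathsf b,&\tau\le0,\\[2ex]
\dfrac{K\mathsf q}{R(1+\tau)}+\dfrac{\mathsf e}{R\Lambda^{1/2}}+\mathsf b,&\tau>0.
\end{cases}
$$

For $\tau<0$, differentiating the weight produces $-3K\tau^2R^{-2}\mathsf b$. This absorbs the term $C\tau^2R^{-2}\mathsf b$ coming from $\dot{\mathsf q}$.

For $\tau>0$, the term $-K\mathsf q/(R(1+\tau)^2)$ absorbs all other terms in $\mathsf q$. The derivative of $\Lambda^{-1/2}$ cancels $\Gamma_+\mathsf e/2$, and $\Lambda\sim\langle\tau\rangle$.

Using $\langle\tau\rangle\lesssim R$ for the remaining terms, we find in both cases

$$
\dot\Phi\le C_K\big(\langle\tau\rangle^{-3/2}+R^{-1}\big)\Phi.
$$

The coefficient has bounded integral over the inner region, and the two definitions of $\Phi$ are comparable at $\tau=0$. Hence $\Phi(t)\lesssim\Phi(s)$. Since $\mathsf q\lesssim\langle\tau\rangle|U|$ and $\mathsf b\lesssim\langle\tau\rangle^{-1}|U|$, we also have

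$$
\Phi\lesssim|U|\lesssim R\Lambda^{1/2}\Phi.
$$

This proves (5.9).

Finally, $|\xi|$ decreases until $\tau=0$ and then increases. The regions are thus visited in the order outer, middle, inner, middle, outer, with some possibly omitted. In the middle and inner regions, $\Lambda\lesssim T_k$. Multiplying these at most five bounds gives (5.2). ∎

### 5.3 Proof of Proposition 5.1 for $k=0$

Now $\xi$ is constant and $\Gamma=g=0$.

Suppose first that $l\ne0$. The outer and middle estimates already give (5.3). The remaining frequencies lie in the compact set $\{l\ne0,\ |\xi|\le A_1/|B_3|\}$. Define

$$
\zeta=\frac{b-Bn}{im},\qquad w=v+\zeta_2e_1.
$$

These are coordinates on $\{\xi\cdot b=0\}$, since $n=-i\xi\cdot\zeta$ and $b=im\zeta+Bn$. The system becomes

$$
\begin{aligned}
\dot\zeta&=w-\sigma\nu|\xi|^2\big(\zeta-m^{-1}B(\xi\cdot\zeta)\big),\\
\dot w&=-S(\xi)\zeta+(1-\sigma)\nu|\xi|^2\zeta_2e_1-\nu|\xi|^2w-\lambda\nu\xi(\xi\cdot w),
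\end{aligned}\tag{5.10}
$$

where $S(\xi)=m^2I+\gamma_*\xi\xi^T-m(\xi B^T+B\xi^T)$.

The eigenvalues of $S$ are $m^2$ and the two positive roots of

$$
\mu^2-\gamma_*|\xi|^2\mu+\gamma m^2|\xi|^2.\tag{5.11}
$$

At $\mu=m^2$, this polynomial equals $m^2(m^2-|B|^2|\xi|^2)$, which is negative because $B_1\ne0$. The three eigenvalues are therefore distinct.

For $\nu=0$, the generator of (5.10) is skew-adjoint for $E$ and has six simple eigenvalues. Its eigenvectors have $\zeta$ real and $w=\pm i\sqrt\mu\,\zeta$. The diffusion terms give

$$
\tfrac12\dot E=-\nu|\xi|^2(|w|^2+\sigma|b|^2)-\lambda\nu|d|^2+(1-\sigma)\nu|\xi|^2\operatorname{Re}(\zeta_2\bar w_1).
$$

The last term vanishes on these eigenvectors. By first-order perturbation theory and compactness, for small $\nu$ all eigenvalues have real part at most $-c\nu$, and the eigenprojections are uniformly bounded. This gives (5.3).

Suppose next that $l=0$ and $|\eta|\ge1$. Then $b_2=m=0$. The components other than $v_1$ form a closed system without shear terms, and they decay at rate $cD$ by their energy identity and (5.4). The unknown $w_1=v_1+in/\eta$ satisfies

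$$
\dot w_1=-\nu\eta^2(w_1-in/\eta).
$$

Since $D\le\nu\eta^2$, Duhamel's formula completes the proof. ∎

## 6. Energy estimate of the non-zero modes

**Proposition 6.1.** *Under the hypotheses of Proposition 4.1,*

$$
T^{-1/2}\mathcal N_{\ne}\lesssim\epsilon+(\delta+T^{-2/3})\mathcal X.
$$

*Proof.* Let $J$ be the diagonal matrix that divides $b_1$ and $b_3$ by $1+h_y$ and fixes the other components. The magnetic part of $\widetilde U=JU_{\ne}$ is divergence free with respect to $\widetilde\nabla$. Since $J$ depends only on $(t,Y)$, it commutes with $R$. As $|\xi|\ge1$ on non-zero modes, (4.1) gives

$$
\|\widetilde\nabla^j\widetilde U\|_{\mathcal H}\sim\|\widetilde\nabla^jU_{\ne}\|_{\mathcal H},\qquad j=0,1,2.
$$

By (2.2), $\partial_t\widetilde U=L(\widetilde\nabla)\widetilde U+F$, where

$$
F=(JN)_{\ne}+(JG)_{\ne}+(\partial_tJ)U_{\ne}+[J,L(\widetilde\nabla)]U_{\ne}.
$$

Multiply the first estimate of Corollary 5.2 by $R^{-1/2}\langle\omega\rangle^4$ and take the $L^2_\omega$ norm. Since $(RT_k)^{1/2}\lesssim T^{1/2}|k|$, we obtain

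$$
\|\widetilde U\|_{L^\infty\mathcal H}+\|(D+T^{-1})^{1/2}\widetilde U\|_{L^2\mathcal H}\lesssim T^{1/2}\epsilon+\|T_kR^{1/2}F\|_{L^2H^4}.\tag{6.1}
$$

The term $JN$ still has the form (S1). By (3.1) and Lemmas 3.1 and 4.2, its parts contribute as follows to the last norm in (6.1).

| Term | Bound, up to a constant |
|---|---|
| $a^{\rm lin}_{\ne}Q_{\ne}$ | $T\cdot\delta T^{-5/2}\cdot\delta T^{-1}$ |
| $a^{\rm lin}_0Q_{\ne}$ | $T^{4/3}\cdot\delta T^{-3}\cdot\delta T^{-1}$ |
| $a^{\rm lin}_{\ne}Q_0$ | $T^{4/3}\cdot\delta T^{-5/2}\cdot\delta T^{-3/2}$ |
| $a^{\rm rem}Q$ | $T\cdot\delta^3T^{-5}$ |

Every other term of $F$ has the form $a(\mathsf h)f_{\ne}$, where $a(0)=0$ and $f$ is $Q$, $\nu n/\rho$, or a component of $U$. In each case $\|f_{\ne}\|_{L^2\mathcal H}\lesssim\delta T^{-1}$. For $\nu n/\rho$, this follows from $\|(n/\rho)_{\ne}\|_{H^4}\lesssim\|\partial_Xn\|_{H^4}$. These terms therefore obey the second bound in the table.

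The right side of (6.1) is thus at most $C(T^{1/2}\epsilon+\delta^2T^{-5/2})$. To recover the full gradient, we use

$$
\nu^{1/2}|\xi|\le D^{1/2}+\nu^{3/2}|\xi|^2\tag{6.2}
$$

and the last bound in (4.1). This proves the proposition. ∎

## 7. Energy estimate of the zero modes

**Proposition 7.1.** *Under the hypotheses of Proposition 4.1,*

$$
\mathcal N_0\lesssim\epsilon+(\delta^{1/2}+T^{-2/3})\mathcal X.
$$

The proof uses (2.1) in the original coordinates. Averages of products may still be estimated in the moving coordinates, by the equivalence of norms noted in Section 4.

### 7.1 Frequencies $|\xi|\ge1$

Since $(1-\Pi)U_0^\circ=(1-\Pi)U_0$, this function solves the linearized system with force $(1-\Pi)(N^\circ+G)_0$. By (3.5) and Lemma 4.2,

$$
\|(a^{\rm lin}_{\ne}Q_{\ne})_0\|_{L^1H^4}\lesssim\delta^2T^{-3},\qquad
\|a^{\rm lin}_0Q_0\|_{L^2H^4}+\|a^{\rm rem}Q\|_{L^2H^4}\lesssim\delta^2T^{-9/2}.
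$$

Using $\|(1-\Pi)f_0\|_{H^4}\le\|\nabla f_0\|_{H^4}$, we also have

$$
\|(1-\Pi)G_0\|_{L^2H^4}\lesssim\|\nabla(h_yU_0)\|_{L^2H^4}+\nu\|h_{yy}(n/\rho)_0\|_{L^2H^4}\lesssim\delta^2T^{-9/2}.
$$

Corollary 5.2, (6.2) and (4.1) now give

$$
\|(1-\Pi)U_0\|_{L^\infty H^4}+\nu^{1/2}\|\nabla(1-\Pi)U_0\|_{L^2H^4}\lesssim\epsilon+(\delta+T^{-2/3})\mathcal X.\tag{7.1}
$$

### 7.2 Low frequencies

Following Li, Wang and Zhang [10], we use the physical energy of the averaged flow and estimate the derivative of its streamwise velocity. Put $(\varrho,V,\mathsf B)=\mathbb P_{00}(\rho,v^\circ,\mathcal B)$. These averages solve the one-dimensional version of (2.1) with the force

$$
f=\mathbb P_{00}\big[(N^\circ+G)(U)\big]-(N^\circ+G)(\mathbb P_{00}U),
$$

where $h$ is the same in both terms. We first show that

$$
\|f\|_{L^1H^1}\lesssim\delta^2\nu.\tag{7.2}
$$

Write $U^\#=U-\mathbb P_{00}U$. Then $\|U^\#\|_{L^2H^4}\lesssim\delta T^{-3/2}$, by (3.2) and Poincaré's inequality in $z$. A term $aQ$ contributes

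$$
\mathbb P_{00}\big[(a(U,\mathsf h)-a(\mathbb P_{00}U,\mathsf h))Q\big]
$$

to $f$. For $a^{\rm lin}$, products of a zero mode and a non-zero mode have zero average. By (3.5), the contribution in $L^1H^4$ is at most

$$
C\big(\|U_{\ne}\|_{L^2\mathcal H}\|Q_{\ne}\|_{L^2\mathcal H}+\|U_0^\#\|_{L^2H^4}\|Q_0\|_{L^2H^4}\big)\lesssim\delta^2T^{-3}.
$$

For $a^{\rm rem}$, it is at most

$$
C\|(U,\mathsf h)\|_{L^\infty H^4}\|U^\#\|_{L^2H^4}\|Q\|_{L^2H^4}\lesssim\delta^3T^{-13/3}.
$$

In $G$, the terms containing $h_y$ cancel. The remaining term contributes at most $C\nu\|h_{yy}\|_{L^2L^2}\|U^\#\|_{L^2H^4}$. This proves (7.2).

The divergence constraint gives $\mathsf B_2=0$. With $\Theta=1+\partial_yV_1$, the averaged equations are

$$
\begin{aligned}
&\varrho_t+(\varrho V_2)_y=f_n,\qquad \mathsf B_t+(V_2\mathsf B)_y=\sigma\nu\mathsf B_{yy}+f_b,\\
&(\partial_t+V_2\partial_y)V_2+\varrho^{-1}\big(\mathcal P(\varrho)+\tfrac12|\mathsf B|^2\big)_y=(1+\lambda)\nu\varrho^{-1}\partial_y^2V_2+f_{v_2},\\
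&(\partial_t+V_2\partial_y)V_3=\nu\varrho^{-1}\partial_y^2V_3+f_{v_3},\\
&\Theta_t+(V_2\Theta)_y=\nu(\varrho^{-1}\Theta_y)_y+\partial_yf_{v_1}.
\end{aligned}
$$

The potential vorticity $\chi=\Theta/\varrho-1$ satisfies

$$
\varrho(\chi_t+V_2\chi_y)=\nu\big(\chi_y+(1+\chi)\varrho^{-1}\varrho_y\big)_y+\partial_yf_{v_1}-(1+\chi)f_n.
$$

Let $Z=(V_2,V_3,\mathsf B-B)$. Define $\Psi$ by $\Psi''(s)=\mathcal P'(s)/s$ and $\Psi(1)=\Psi'(1)=0$, and set

$$
I_1=\int\Big(\tfrac12\varrho(V_2^2+V_3^2)+\Psi(\varrho)+\tfrac12|\mathsf B-B|^2\Big)dy,\qquad I_2=\nu\int V_2\varrho_y\,dy,\qquad I_3=\int\varrho\chi^2\,dy.
$$

By the definition of $\mathcal X$, we have $\|(\varrho-1,Z,\chi)\|_{H^1}\lesssim\delta\nu$. Integration by parts gives

$$
\begin{aligned}
\dot I_1+c\nu\|Z_y\|_{L^2}^2&\lesssim\delta\nu\|f\|_{H^1},\\
\dot I_2+c\nu\|\varrho_y\|_{L^2}^2&\lesssim\nu\|Z_y\|_{L^2}^2+\nu^3\|\partial_y^2V_2\|_{L^2}^2+\delta\nu\|f\|_{H^1},\\
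\dot I_3+c\nu\|\chi_y\|_{L^2}^2&\lesssim\nu\|\varrho_y\|_{L^2}^2+\delta\nu\|f\|_{H^1}.
\end{aligned}
$$

Both $|I_2|$ and $\nu^3\|\partial_y^2V_2\|_{L^2L^2}^2$ are $O(\nu\mathcal X^2)$. Integrating the three inequalities in turn and using (7.2), we find

$$
\|(\varrho-1,Z,\chi)\|_{L^\infty L^2}+\nu^{1/2}\|\partial_y(\varrho,Z,\chi)\|_{L^2L^2}\lesssim\epsilon+(\delta^{1/2}+\nu^{1/2})\mathcal X.
$$

Since $\Pi v_1=0$ and $h_y=\Pi(\varrho\chi+\varrho-1)$, this controls the contributions of $\Pi U$ and $h$ to $\mathcal N_0$. Together with (7.1), it proves Proposition 7.1. ∎

## 8. Higher order energy estimate

**Proposition 8.1.** *Under the hypotheses of Proposition 4.1,*

$$
T^{-7/3}\mathcal N_{hi}\lesssim\epsilon+T^{-1/2}\mathcal N_{\ne}+\mathcal N_0.
$$

*Proof.* Let $\mathsf W=|\xi|\mathsf M$, and define

$$
\mathcal E_{hi}=\sum_{k,l}\int\mathsf W^2\big(|\widehat U|^2+\delta_1\mathcal C\big)d\eta\sim\|\widetilde\nabla U\|_{\mathcal M}^2,\qquad
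\mathcal D_{hi}=\|D^{1/2}\widetilde\nabla U\|_{\mathcal M}^2+\nu\|\widetilde\nabla^2(v,b)\|_{\mathcal M}^2.
$$

We differentiate along (2.2). As usual, mollification justifies the computation at the top order.

*Linear terms.* The first-order part of $L$ is skew-adjoint, even without the divergence constraint. The shear terms are bounded, and $|\partial_t\mathsf W|\lesssim\mathsf W$. By (5.4), these terms and diffusion contribute at most $C\mathcal E_{hi}-c\mathcal D_{hi}$. By (4.5), the last two terms of (2.2) contribute at most $C(\mathcal E_{hi}+\|h_{yy}\|_{L^2}^2)$.

*Nonlinear terms controlled by diffusion.* We have $D\le\min(|\xi|,\nu^{-1})$. Hence every pairing involving $N$, except $\langle\mathsf WN_n,\mathsf Wn\rangle$, is bounded by

$$
C\nu^{-1/2}\|N\|_{\mathcal M}\mathcal D_{hi}^{1/2}\lesssim\delta(\mathcal E_{hi}+\mathcal D_{hi}),
$$

where we used (4.4). By (S2), $N_n$ consists of a transport term $\mathbf a\cdot\widetilde\nabla n$ and terms $a\widetilde\nabla v$. The latter satisfy

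$$
\|\widetilde\nabla(a\widetilde\nabla v)\|_{\mathcal M}\lesssim\delta(\mathcal E_{hi}^{1/2}+\mathcal D_{hi}^{1/2}).
$$

*Transport of the density.* Integration by parts bounds $\langle\mathbf a\cdot\widetilde\nabla\mathsf Wn,\mathsf Wn\rangle$ by $C\delta\mathcal E_{hi}$. For the commutator, let $\omega'$ and $\omega''$ be the frequencies of $n$ and $\mathbf a$. We claim that

$$
|\mathsf W-\mathsf W'||\xi'|\lesssim\frac{\mathsf M''\mathsf W'}{\min(\mathsf w',\mathsf w'')^3}\Big(|\xi''|+\frac{|\xi'|}{\mathsf w'}\Big).\tag{8.1}
$$

If $\mathsf w''\le\mathsf w'$, this follows from

$$
\begin{gathered}
|\mathsf W-\mathsf W'|\le|\xi''|\mathsf M+|\xi'||\mathsf M-\mathsf M'|,\qquad \mathsf M\lesssim\langle\nu\xi''\rangle\mathsf M',\\
|\mathsf M-\mathsf M'|\lesssim\nu|\xi''|(\mathsf w')^4+\langle\nu\xi'\rangle(\mathsf w')^3\mathsf w''.
\end{gathered}
$$

If $\mathsf w''>\mathsf w'$, it follows from $\mathsf W+\mathsf W'\lesssim(|\xi'|+|\xi''|)\langle\nu\xi'\rangle\mathsf M''$.

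Since $|\xi|/\mathsf w\le\nu^{-1/2}D^{1/2}$, Young's inequality, (8.1) and (4.4) yield

$$
\|[\mathsf W,\mathbf a]\cdot\widetilde\nabla n\|_{L^2}\lesssim\|\widetilde\nabla\mathbf a\|_{\mathcal M}\mathcal E_{hi}^{1/2}+\nu^{-1/2}\|\mathbf a\|_{\mathcal M}\mathcal D_{hi}^{1/2}\lesssim\delta(\mathcal E_{hi}^{1/2}+\mathcal D_{hi}^{1/2}).
$$

For small $\delta$, we have therefore shown that

$$
\dot{\mathcal E}_{hi}+c\mathcal D_{hi}\lesssim\mathcal E_{hi}+\|h_{yy}\|_{L^2}^2.\tag{8.2}
$$

Splitting at $\nu|\xi|=1$ gives

$$
\mathcal E_{hi}\lesssim\|\widetilde\nabla U\|_{H^4}^2+\nu\mathcal D_{hi}.\tag{8.3}
$$

Insert (8.3) into (8.2), absorb the last term and integrate. By (3.2),

$$
\mathcal N_{hi}\lesssim\epsilon+\|\widetilde\nabla U\|_{L^2H^4}+\|h_{yy}\|_{L^2L^2}\lesssim\epsilon+T^{11/6}\mathcal N_{\ne}+T^{3/2}\mathcal N_0.
$$

Multiplication by $T^{-7/3}$ completes the proof. ∎

## 9. Proof of the main results

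**Proof of Proposition 4.1.** Propositions 6.1, 7.1 and 8.1 give

$$
\mathcal X\le C\epsilon+C(\delta_0^{1/2}+T^{-2/3})\mathcal X.
$$

The last term is absorbed once $\delta_0$ and $\nu_0$ are small. ∎

**Proof of Theorem 1.1.** In the coordinates $(x-ty,y,z)$, the perturbation satisfies a hyperbolic–parabolic system whose coefficients are bounded on bounded time intervals. We use the classical local theory [8, 16]. For $H^6$ data with $\|n\|_{L^\infty}$ small, it gives a unique solution in $C_tH^6$ with $(v^\circ,b)\in L^2_tH^7$. This solution continues as long as its $H^6$ norm stays bounded and $\|n\|_{L^\infty}$ stays small.

The quantity $\mathcal X$ is continuous in $t_1$ and is $O(\epsilon)$ at $t_1=0$. For small $\epsilon_0$, Proposition 4.1 therefore gives $\mathcal X\le C\epsilon$ throughout the lifespan. By Lemma 4.2, we also have $\|h(t)\|_{H^6}\lesssim\epsilon(1+t)$. Thus $U^\circ$ is bounded in $H^6$ on bounded time intervals, and $n$ remains uniformly small. The solution is global. The bounds (1.4) and (1.5) follow from those for $\mathcal N_0$ and $\mathcal N_{\ne}$, together with (3.2).

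By (8.3), $\mathcal E_{hi}$ is integrable on $[0,\infty)$. By (8.2), its derivative is bounded above by an integrable function. Hence $\mathcal E_{hi}(t)\to0$. The inequalities

$$
\|U^\#\|_{L^\infty}\lesssim\mathcal E_{hi}^{1/2},\qquad \|\mathbb P_{00}U\|_{L^\infty}^2\lesssim\epsilon\,\mathcal E_{hi}^{1/2}
$$

give the stated convergence.

If the data are independent of $z$, only modes with $l=0$ occur. On these modes, (1.3) holds whenever $B_1\ne0$, and $\kappa=|k|$. The whole argument then applies with no condition on $B_3$. ∎

**Proof of Proposition 1.2.** Consider solutions that depend only on $(t,y)$ and have $\mathcal B=\vartheta B$. This class is invariant, and $Z=(\rho,u_2,\vartheta)$ satisfies

$$
Z_t+\begin{pmatrix}u_2&\rho&0\\ \mathcal P'(\rho)/\rho&u_2&|B|^2\vartheta/\rho\\ 0&\vartheta&u_2\end{pmatrix}Z_y=\mathcal R,\qquad
\mathcal R=\nu\begin{pmatrix}0\\(1+\lambda)\rho^{-1}\partial_y^2u_2\\ \sigma\vartheta_{yy}\end{pmatrix}.
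$$

The characteristic speeds are $s_2=u_2$ and $s_{1,3}=u_2\mp\alpha$, where $\alpha^2=\mathcal P'(\rho)+|B|^2\vartheta^2/\rho$. Choose smooth right eigenvectors $r_i$, with $r_3=(\rho,\alpha,\vartheta)$, and write $Z_y=\sum z_ir_i$. John's decomposition [7], applied with the source $\mathcal R$, states that

$$
(\partial_t+s_i\partial_y)z_i=\sum_{j,j'}c_{ijj'}(Z)z_jz_{j'}+O(|\mathcal R_y|),
$$

with smooth coefficients satisfying $c_{133}=c_{233}=0$ and $c_{333}=-r_3\cdot\nabla_Zs_3$. At $Z_*=(1,0,1)$,

$$
c_*:=c_{333}(Z_*)=-\frac{2\mathcal P'(1)+\mathcal P''(1)+3|B|^2}{2\sqrt{\gamma_*}}\ne0.
$$

Let $\epsilon=\nu^\beta$. Take $Z(0)=Z_*+\epsilon\phi(y)r_3(Z_*)$ and $v_1^\circ(0)=v_3^\circ(0)=0$, where $\phi\in C_c^\infty$ is fixed and normalized so that $\|U_{in}\|_{H^6}=\epsilon$. Choose $y_0$ with $\varsigma_0:=c_*\phi'(y_0)>0$.

Suppose that (1.4) holds. Since $H^4(\mathbb R)\subset W^{3,\infty}(\mathbb R)$, we have $|z_i|\lesssim\epsilon$ and $|\mathcal R_y|\lesssim\nu\epsilon$. Initially $z_1,z_2=O(\epsilon^2)$. Gronwall's inequality along characteristics gives

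$$
\|(z_1,z_2)(t)\|_{L^\infty}\lesssim\epsilon^2+\nu=o(\epsilon)\qquad\text{for }0\le\epsilon t\le2/\varsigma_0.
$$

Along the third characteristic from $y_0$, the function $\varsigma=c_*z_3/\epsilon$ is bounded independently of $\nu$. On the same interval it satisfies

$$
\frac{d\varsigma}{d(\epsilon t)}=\varsigma^2+o(1),\qquad \varsigma(0)=\varsigma_0+o(1).
$$

This is impossible as $\nu\to0$, because the solution of the limiting equation blows up at $\epsilon t=1/\varsigma_0$. ∎

**Proof of Proposition 1.3.** System (5.10) holds for every real $\xi=(0,\eta,l)$ with $l\ne0$. Take $\xi=s\hat\xi$, where $\hat\xi=(0,\cos\theta,\sin\theta)$. For fixed $\theta$ and $\nu$, the generator in the variables $(s\zeta,w)$ is

$$
s\begin{pmatrix}0&I\\-S_\theta&0\end{pmatrix}+O(s^2),\qquad S_\theta=S(\hat\xi)-(1-\sigma)\nu e_1e_2^T.
$$

By (5.11), the second elementary symmetric function of the eigenvalues of $S_\theta$ equals

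$$
(\gamma+\gamma_*)B_3^2\sin^2\theta-(1-\sigma)\nu B_1B_3\sin\theta\cos\theta.
$$

This is negative for small $\theta$ of a suitable sign. Hence $S_\theta$ has an eigenvalue $\mu\notin[0,\infty)$, and one of the numbers $\pm\sqrt{-\mu}$ has positive real part. For small $s>0$, the full generator also has an eigenvalue with positive real part. This property persists under small changes of $\xi$. ∎
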